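\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

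\begin{center}
{\Large \sc The general solution of the Egorov lattice\\ and its asymptotic properties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give the general solution of the Egorov lattice, the reduction
of the quadrilateral lattice in which every elementary quadrilateral has two
opposite right angles. Up to parallelism, the Egorov lattices
$\ZZ^N\to\EE^N$ correspond one-to-one to the invertible $N\times N$ matrices
of formal power series, taken up to rescaling of the rows. No convergence or
decay is required, the construction has no singularities, and the
$\tau$--function is an explicit Gram determinant. We also determine which
Egorov lattices of positive codimension are covered by the same formulas.
The series can be chosen bounded in the unit disc exactly when the tangent
vectors are bounded. For these lattices, of any dimension and amplitude, we
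find the limit in every direction of $\ZZ^N$ and the growth of the
$\tau$--function. Finally we show that $N(N-1)/2$ of the limiting waves can
be prescribed arbitrarily in $\ell^2$, and we find exactly when they
determine the lattice up to parallelism and isometry.
\end{abstract}

\section{Introduction}

In \cite{DS} Doliwa and Santini studied three basic reductions of the
quadrilateral lattice, the symmetric, the circular and the $d$-invariant
one, and proved that the Egorov lattice $\ZZ^N\to\EE^N$ belongs to all
three. They also constructed classes of Egorov lattices from a local
$\bar\partial$ problem. That method leads from spectral data to lattices. It
does not say which lattices are reached, whether they are regular on the
whole of $\ZZ^N$, or how they behave at infinity. In this paper we give a
spectral representation which reaches every Egorov lattice $\ZZ^N\to\EE^N$
and is always regular, and we use it to describe the behaviour at infinity.

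The earlier work closest to ours is the following. The Egorov lattice is due
to Schief (see the account in \cite{DS}). It was also found by Akhmetshin,
Krichever and Volvovski \cite{AKV}, who constructed its finite-gap
solutions. Transformations of the symmetric and Egorov lattices were studied
in \cite{Man,Dol}. In the continuous case, solutions of the Darboux--Egorov
system were obtained from a twisted loop group by van de Leur \cite{vdL}.
Our algebraic tools are classical: the factorization of polynomial loops
\cite{PS} and the vector Schur algorithm \cite{KS}. Related factorizations
along reduced words of affine Weyl groups appear in \cite{PP}.

For $N=2$ the Egorov lattice reduces to the $SU(2)$ nonlinear Fourier
transform of a real sequence. In that case Theorem~\ref{th:energy} and the
energy formula below are contained in the $\ell^2$ theory of Tsai
\cite{Tsai}; see also \cite{AMT,ALMTW}. That theory was recently extended to
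$SU(2n)$ \cite{ABOT}, still with a single discrete variable. For $N\ge3$
there are $N-1$ essential variables and the waves interact. The continuous
counterpart of the case $N=3$ is the three-wave interaction, solved for
rapidly decaying data by Zakharov and Manakov \cite{ZM} and by Kaup
\cite{Kaup}. Its long-time asymptotics, with finitely many solitons, is
studied in \cite{YF}.

The new results of this paper are:\\
1) A bijection between all Egorov lattices $\ZZ^N\to\EE^N$, up to
parallelism, and formal spectral data, with explicit formulas for the
$\tau$--function and the lattice points (Theorem~\ref{th:general},
Propositions~\ref{prop:tau} and~\ref{prop:points}).\\
2) A necessary and sufficient condition for the edge directions of an Egorov
lattice $\ZZ^N\to\EE^M$ to extend to a $d$-invariant Egorov lattice
$\ZZ^M\to\EE^M$ (Theorem~\ref{th:codim}).\\
3) For all lattices of finite energy, characterized in
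Theorem~\ref{th:energy}, the limit in every direction of $\ZZ^N$ and the
growth of $\tau$ (Theorems~\ref{th:limit} and~\ref{th:waves}). The spectrum
may contain infinitely many solitons and a singular part.\\
4) In every dimension $N$, the existence of a lattice with arbitrary
square-summable incoming waves, with a sharp uniqueness criterion and a
count of the free parameters (Theorem~\ref{th:inverse}).

The rest of this Introduction collects the facts that we need.
Section~\ref{sec:general} contains the general solution, and
Section~\ref{sec:energy} introduces the lattices of finite energy. Their
asymptotics is found in Section~\ref{sec:asymp} and the inverse problem is
solved in Section~\ref{sec:inverse}.

\subsection{Egorov lattices and their frames}

We write $[N]=\{1,\dots,N\}$ and $A+i=A\cup\{i\}$. The unit vectors of
$\ZZ^N$ are $e_i$, and $e_A=\sum_{i\in A}e_i$, $e=e_{[N]}$. The shift by
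$e_i$ is $T_i$, and $\D_i=T_i-1$, $T=T_1\cdots T_N$. Vectors of the
Euclidean space $\EE^M$ are rows.

\begin{Def}
An {\em Egorov frame} in $\EE^M$ is a family of one-dimensional subspaces
(lines) $\ell_i(n)$, $i\in[N]$, $n\in\ZZ^N$, independent at each $n$, such
that for $i\ne j$ the line $\ell_j(n+e_i)$ lies in the plane
$\ell_i(n)+\ell_j(n)$ and is orthogonal to $\ell_i(n)$. An {\em Egorov
lattice} is a map $x:\ZZ^N\to\EE^M$ with $0\ne\D_ix\in\ell_i$ for some
Egorov frame.
\end{Def}

This is the definition of \cite{DS,AKV}, with their non-degeneracy
assumption: the elementary quadrilaterals are planar and have right angles
at $T_ix$ and $T_jx$. Two lattices have the same frame iff they are
parallel. By iteration, for $j\notin A$ the line $\ell_j(n+e_A)$ is the line
of $\sum_{k\in A+j}\ell_k(n)$ orthogonal to $\sum_{k\in A}\ell_k(n)$. We
shall use three consequences of the definition.

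\smallskip\noindent
(E1) On the octant $n\ge0$ a frame is determined by its {\em half-axes}
$\ell_i(se_i)$, $s\ge0$. Indeed, if $n_i>0$ for some $i\neq j$, then
$\ell_j(n)$ is determined by the lines at $n-e_i$.

\smallskip\noindent
(E2) If $M=N$, then $\ell_i(n+e)=\ell_i(n)$ ($d$-invariance \cite{DS}).
Indeed, the lines $\ell_k(n+e-e_k)$ are dual to the lines $\ell_k(n)$, and
$\ell_i(n+e)$ is orthogonal to those with $k\ne i$.

\smallskip\noindent
(E3) If $M=N$, then $\ell_i(n)$ and $\ell_i(n+e_i)$ are not orthogonal,
because the lines $\ell_j(n+e_i)$, $j\ne i$, already span $\ell_i(n)^\perp$.
We denote the acute angle between them by $\theta_i(n)$.

\subsection{Hardy spaces}

All functions on the circle $|\la|=1$ have real Fourier coefficients, and
$L^2$, $H^2$ are spaces of columns of the appropriate size. An {\em
invariant subspace} is a closed subspace mapped into itself by $\la$. A
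matrix $B$ over $H^\infty$ is {\em inner} if $B^*B=I$ on the circle. A
square matrix $F$ over $H^\infty$ is {\em outer} if $FH^2$ is dense in
$H^2$ or, equivalently, if $\det F$ is outer. A family of scalar $H^\infty$
functions is {\em coprime} if its members have no common non-constant inner
factor. We use the following theorems \cite{Hel,WM,Ber}; their real versions
follow by complexification.

\smallskip\noindent
(H1) Every non-zero invariant subspace of $H^2$ is $BH^2$ with $B$ inner. If
$B$ is square, the codimension is $\deg\det B$, where the degree of an inner
function is infinite unless it is a finite Blaschke product.

\smallskip\noindent
(H2) A bounded positive matrix function with integrable $\log\det$ equals
$FF^*$ with $F$ outer. The factor $F$ is unique up to a constant orthogonal
matrix on the right.

\smallskip\noindent
(H3) A closed subspace of $L^2$ invariant under $\la^{\pm1}$ consists of all
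the $L^2$ sections of a measurable family of subspaces.

\smallskip\noindent
(H4) Let $\cN\subset L^2$ be invariant and $y\in L^2$. If $\delta y\in\cN$
for all $\delta$ in a coprime family, then $y\in\cN$. This is Beurling's
theorem for the weak-$*$ closed ideal
$\{\delta\in H^\infty:\delta y\in\cN\}$.

\section{The spectral representation of the Egorov lattice}
\label{sec:general}

Let $\cO=\RR[[\la]]$ and $\la^n=\diag(\la^{n_1},\dots,\la^{n_N})$. We call a
real Laurent polynomial matrix $\Psi$ a {\em loop} if
$\Psi(1/\la)^T\Psi(\la)=I$ and $\Psi(1)=I$. The $i$-th row of a matrix $G$
is $G_i$, and $G_A$ consists of the rows with indices in $A$.

\subsection{The general solution}

For a row $\gamma\in\cO^N$ with $\gamma(0)\ne0$, let $P$ be the orthogonal
projection onto $\gamma(0)$ and define the {\em Schur step}
\begin{equation}\label{eq:schur}
S\gamma=\gamma P+\la^{-1}\gamma(I-P)\in\cO^N .
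\end{equation}
The vector $(S\gamma)(0)-\gamma(0)$ is orthogonal to $\gamma(0)$, so the step
can be repeated.

\begin{Lem}\label{lem:fact}
Let $G\in GL_N(\cO)$. For every $n\in\ZZ^N$ there is a unique loop $\Psi(n)$
such that
\begin{equation}\label{eq:fact}
\chi(n):=\la^{-n}G\,\Psi(n)\in GL_N(\cO).
\end{equation}
Let $X_i(n)$ be the $i$-th row of $\chi(n)$ at $\la=0$ and $P_i(n)$ the
orthogonal projection onto it. Then $\det\chi(n)=\det G$, $TX_i=X_i$ and
\begin{equation}\label{eq:lax}
T_i\Psi=\Psi\,\bigl(I+(\la-1)P_i\bigr),\qquad T_i\chi_i=S\chi_i,\qquad
T_iX_j=X_j(I-P_i),\quad j\ne i.
\end{equation}
\end{Lem}
\begin{proof}
If $\Psi$ and $\Psi'$ both satisfy \eqref{eq:fact}, neither the loop
$\Psi^{-1}\Psi'$ nor its inverse contains negative powers of $\la$. The
inverse is obtained by transposition and $\la\to1/\la$, so
$\Psi^{-1}\Psi'=I$.

For $n=0$ take $\Psi=I$. If $\Psi(n)$ exists, then $\la^{-1}\Psi(n)$ serves
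for $n-e$, with the same $\chi$. The loop $\Psi(n)(I+(\la-1)P_i)$ serves for
$n+e_i$: the row $\chi_i$ becomes $S\chi_i$, the other rows are multiplied
by $I+(\la-1)P_i$, and the determinant does not change. These two steps
reach all of $\ZZ^N$.
\end{proof}

We write $[\gamma]$ for the class of $\gamma$ modulo multiplication by units
of $\cO$; it is a formal curve in the projective space.

\begin{Lem}\label{lem:schur}
The lines spanned by $(S^r\gamma)(0)$, $0\le r\le s$, give a bijection
between the classes $[\gamma]$ modulo $\la^{s+1}$ and the sequences of $s+1$
lines in which no two consecutive ones are orthogonal.
\end{Lem}
\begin{proof}
Take orthonormal coordinates whose first axis is the first line. The classes
having this first line are $[1:\la f]$ with arbitrary $f\in\cO^{N-1}$. The
Schur step sends $[1:\la f]$ to $[1:f]$, which is an arbitrary class whose
value at $0$ is not orthogonal to the first line. Now use induction on $s$.
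\end{proof}

\begin{Th}\label{th:general}
For every $G\in GL_N(\cO)$ the vectors $X_i(n)$ span an Egorov frame on
$\ZZ^N$. Every Egorov frame on $\ZZ^N$ in $\EE^N$ is obtained in this way,
and it determines the rows of $G$ up to multiplication by units of $\cO$.

In particular, any $N$ sequences of lines, with independent initial lines
and no two consecutive terms orthogonal, are the half-axes of exactly one
Egorov frame on the whole of $\ZZ^N$.
\end{Th}
\begin{proof}
The vectors $X_i(n)$ are independent, and by \eqref{eq:lax} they span an
Egorov frame. Since $\chi_i(se_i)=S^sG_i$, its $i$-th half-axis is the
sequence of lines of $G_i$. By Lemma~\ref{lem:schur}, the classes $[G_i]$
correspond bijectively to the systems of half-axes described in the
statement. By (E3) the half-axes of any frame form such a system, and by
(E1), (E2) they determine the frame.
\end{proof}

We call $G$ a {\em spectral matrix} of the frame. Multiplying $G_i$ by a
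unit $\varphi$ multiplies $X_i$ by $\varphi(0)$. Multiplying $G$ on the
right by a constant orthogonal matrix applies that isometry to the frame.
The $X_i$ are the tangent vectors of \cite{DS}; the rotation coefficients
are given by $T_jQ_{ij}=-X_i\cdot X_j/\rho_j$, where $\rho_j=|X_j|^2$.

\subsection{The $\tau$--function and the lattice points}

Let $\cH=\bigcup_m\la^{-m}H^2$. We regard its elements also as formal
Laurent series, and denote by $f_{i,s}(v)$ the coefficient of $\la^s$ in
$G_iv$. By \eqref{eq:fact},
\begin{equation}\label{eq:W}
W(n):=\Psi(n)H^2=\{v\in\cH:\ \la^{-n}Gv\in\cO^N\}.
\end{equation}

\begin{Prop}\label{prop:tau}
The Gram matrix of the functionals $f_{i,n_i}$ on the Hilbert space $W(n)$
is $(X_i(n)\cdot X_j(n))$. Write $G_i=\sum_s G_i^{(s)}\la^s$ and, for
$n\ge0$, put
\begin{equation}\label{eq:tau}
\tau(n)=\det\Bigl(\sum_{t=0}^{\min(r,s)}G_i^{(r-t)}\cdot G_j^{(s-t)}
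\Bigr)_{(i,r),(j,s)},\qquad 0\le r<n_i,\quad 0\le s<n_j .
\end{equation}
Extended by $T\tau=(\det G(0))^2\tau$, this is the $\tau$--function of the
frame: $\tau>0$ and $T_i\tau=\rho_i\tau$.
\end{Prop}
\begin{proof}
Multiplication by $\Psi(n)$ is an isometry, and
$f_{i,n_i}(\Psi(n)w)=X_i(n)w(0)$. This proves the first statement. For
$n\ge0$, \eqref{eq:tau} is the Gram determinant on $H^2$ of the functionals
$f_{i,r}$, $r<n_i$, whose common kernel is $W(n)$. Adding $f_{i,n_i}$
multiplies it by $\rho_i(n)$. Adding all $N$ of these functionals multiplies
it by $\det(X_i\cdot X_j)=(\det G(0))^2$. So the extension is consistent,
and $T_i\tau=\rho_i\tau$ holds everywhere because $T\rho_i=\rho_i$.
\end{proof}

\begin{Prop}\label{prop:points}
The maps $x:\ZZ^N\to\EE^N$ with $\D_ix\in\ell_i$ are exactly
\begin{equation}\label{eq:x}
x(n)=x_0+\Res_{\la=0}\ \xi(\la)\,\frac{\Psi(n)-I}{\la-1},\qquad
\xi=\sum_{s\in\ZZ}\xi_s\la^s ,
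\end{equation}
with arbitrary, uniquely determined, $x_0,\xi_s\in\EE^N$. For $\xi$ outside
countably many hyperplanes no edge vanishes, and $x$ is an Egorov lattice.
\end{Prop}
\begin{proof}
The residue is a finite sum, and $\D_ix=\Res(\xi\Psi)P_i$ by \eqref{eq:lax}.
Hence $\D_ix\cdot X_i=\Res(\xi y_i)$, where the non-zero Laurent polynomial
$y_i(n)=\Psi(n)X_i(n)^T$ spans $W(n)\ominus W(n+e_i)$. For $m\geq0$, by
\eqref{eq:W}, the spaces $W(me_i)$, $i\in[N]$, intersect in $\la^mH^2$, and
the spaces $W(-me_i)$ add up to $\la^{-m}H^2$. So the $2mN$ vectors
$y_i(se_i)$, $-m\le s<m$, span $\la^{-m}H^2\ominus\la^mH^2$ and form a basis
of it. Choosing $\xi$ therefore amounts to choosing freely the edges on the
$N$ coordinate axes. These edges and $x_0$ determine $x$, since in a given
frame any two adjacent edges of an elementary quadrilateral determine the
other two.
\end{proof}

\subsection{Lattices of positive codimension}

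\begin{Th}\label{th:codim}
Let $N<M$. An Egorov frame on $\ZZ^N$ in $\EE^M$ is the restriction to
$\ZZ^N\subset\ZZ^M$ of an Egorov frame on $\ZZ^M$ iff $\ell_i(n)$ and
$\ell_i(n+e_i)$ are never orthogonal.
\end{Th}
\begin{proof}
The condition is necessary by (E3). Suppose it holds, and let $P_i$ be the
projection onto $\ell_i$. The first equation in \eqref{eq:lax} is
compatible, because $P_i\,T_iP_j=0$ and $P_i+T_iP_j$ is the projection onto
$\ell_i+\ell_j$. Let $\Psi(n)$ be its solution with $\Psi(0)=I$ and put
$\cL(n)=\Psi(n)\cO^M$. As in Lemma~\ref{lem:fact}, these modules determine
$\Psi$, hence the frame.

For $m\ge1$, complete the $N$ half-axes issuing from $-me$ (here
$e=e_{[N]}$) by $M-N$ further ones. Theorem~\ref{th:general} and (E1) give a
frame on $\ZZ^M$ which agrees with ours for $n\ge-me$. The first $N$ rows
$G'$ of its spectral matrix can be taken independent of $m$, since they are
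determined by the half-axes issuing from $0$. If $G''_m$ denotes the other
rows, then
\begin{equation}\label{eq:L}
\cL(n)=\{v\in\RR((\la))^M:\ \la^{-n}G'v\in\cO^N,\ G''_mv\in\cO^{M-N}\},
\qquad n\ge-me .
\end{equation}
Multiplying $G''_m$ on the left by an element of $GL_{M-N}(\cO)$ does not
affect \eqref{eq:L}. So we may assume $G''_mK=I$, where the columns of $K$
are a fixed basis of $\cO^M\cap\ker G'$.

For $m'\ge m$ we now have $G''_{m'}-G''_m=ZG'$ for some matrix $Z$ over
$\cO$. This difference maps $\cL(-me)$ into $\cO^{M-N}$, while
$G'\cL(-me)=\la^{-m}\cO^N$. Hence $Z\equiv0$ modulo $\la^m$. It follows that
$G''_m$ converges coefficientwise to a matrix $G''$, for which \eqref{eq:L}
holds for all $n$. The rows $G'$, $G''$ form the spectral matrix of the
required extension.
\end{proof}

From now on $M=N$.

\section{The lattice of finite energy}
\label{sec:energy}

For $i\ne j$ we introduce the cosine of the angle at the vertex $x$ and the
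{\em energy density}
\begin{equation}\label{eq:eps}
c_{ij}=\frac{X_i\cdot X_j}{|X_i||X_j|},\qquad
\varepsilon_{ij}=-\log(1-c_{ij}^2)=-\D_j\log\rho_i .
\end{equation}
For $C\subset[N]$ let $\cG_C=(X_i\cdot X_j)_{i,j\in C}$ and
$V_C(n)=\det\cG_C(n)=\tau(n+e_C)/\tau(n)$.

\begin{Lem}\label{lem:mono}
The positive matrix $\cG_C(n)$ is non-increasing in $n_k$ for $k\notin C$,
and $V_C(n)$ is non-decreasing in $n_i$ for $i\in C$. If
$s\le n_i-n_k\le s'$ for all $i\in C$, $k\notin C$, then
$V_C(se_C)\le V_C(n)\le V_C(s'e_C)$.
\end{Lem}
\begin{proof}
The shift $T_k$ applies an orthogonal projection to the vectors $X_i$,
$i\in C$. Next, $T_iV_C/V_C=\rho_i(n+e_C)/\rho_i(n)$. For $i\in C$ this is
at least $1$, because $\rho_i(n+e_C)=\rho_i(n-e_{[N]\setminus C})$. The last
statement follows from these two and from $TV_C=V_C$.
\end{proof}

\begin{Th}\label{th:energy}
The following properties of an Egorov frame are equivalent.\\
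i) $\sum_{s\ge0}\theta_i(se_i)^2<\infty$ for every $i$.\\
ii) The tangent vectors $X_i$ are bounded on $\ZZ^N$.\\
iii) The energies $\sum_{s\in\ZZ}\varepsilon_{ij}(n+se_j)$ of the lattice
lines are uniformly bounded.\\
iv) The frame has a spectral matrix with entries in $H^\infty$.
\end{Th}
\begin{proof}
i) $\Leftrightarrow$ ii). By \eqref{eq:schur},
$T_i\rho_i=\rho_i/\cos^2\theta_i$. By Lemma~\ref{lem:mono},
$\sup\rho_i=\lim_{s\to\infty}\rho_i(se_i)$.

ii) $\Leftrightarrow$ iii). We have $\prod_i\rho_i\ge(\det G(0))^2$, so under
ii) each $\log\rho_i$ is bounded, and the sums in iii) telescope by
\eqref{eq:eps}. Conversely, $\rho_i(se_i)=\rho_i(se_i-se)$, and the point
$se_i-se$ is reached from $0$ along $N-1$ lattice lines of directions
$j\ne i$.

iv) $\Rightarrow$ ii). The row $\chi_i(n)$ is in $H^\infty$ and has the same
norm as $G_i$ on the circle. Hence $|X_i|\le\|G_i\|_\infty$.

i) $\Rightarrow$ iv). Let $u_s$ be a unit vector of $\ell_i(se_i)$ and
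$M_r=P_i(re_i)+\la(I-P_i(re_i))$. Put $p_s=u_sM_{s-1}\cdots M_0$. Then
$|p_s|\le1$ in the disc and $|p_s(0)|=\prod_{r<s}\cos\theta_i(re_i)$ is
bounded away from zero. Each Schur step removes the last factor of $p_s$, so
the first $s+1$ lines of $p_s$ are those of $G_i$. By
Lemma~\ref{lem:schur}, $[p_s]=[G_i]$ modulo $\la^{s+1}$. By Montel's theorem
a subsequence converges to a bounded row $p$ with $p(0)\ne0$, and
$[p]=[G_i]$.
\end{proof}

\begin{Def}
A frame with the above properties, and any lattice having this frame, is
said to be of {\em finite energy}.
\end{Def}

In the rest of the paper $G$ has entries in $H^\infty$. It is convenient to
split it into two objects.

\begin{Def}
A {\em spectral pair} $(\Gamma,\cM)$ of size $k$ consists of a bounded
positive $k\times k$ matrix function $\Gamma$ with integrable
$\log\det\Gamma$, and an invariant subspace $\cM\subset H^2$ whose values at
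$\la=0$ fill $\RR^k$. If $\Phi$ is a $k\times m$ matrix over $H^\infty$ and
$\Phi(0)$ has rank $k$, its {\em pair} is $(\Phi\Phi^*,\overline{\Phi H^2})$.
\end{Def}

\begin{Lem}\label{lem:pair}
a) Every spectral pair is the pair of a square matrix $g$, unique up to a
constant orthogonal matrix on the right.\\
b) If $\Phi$ has the same pair as $g$, then $\Phi=g\Theta$, where $\Theta$
is a matrix over $H^\infty$, $\Theta\Theta^*=I$ and
$\overline{\Theta H^2}=H^2$.\\
c) If $\Pi$ is a $k\times m$ matrix over $H^\infty$ with
$\overline{\Pi H^2}=H^2$, its $k\times k$ minors are coprime.
\end{Lem}
\begin{proof}
a) By (H1), $\cM=BH^2$ with $B$ square and $B(0)$ invertible. A square
matrix has the given pair iff it equals $BF$ with $F$ outer and
$FF^*=B^*\Gamma B$. Apply (H2).

b) The matrix $\Theta=g^{-1}\Phi$ satisfies $\Theta\Theta^*=I$, and
$(\det F)\Theta=\adj(F)B^{-1}\Phi$ is in $H^\infty$. By (H4), so is
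$\Theta$. Write $\overline{\Theta H^2}=B'H^2$ with $B'$ square and inner.
Then $FB'$ has dense range, so $\det B'$ is constant and $B'H^2=H^2$.

c) Suppose an inner function $\varphi$ divides all the minors. Then
$\det(\Pi v_1,\dots,\Pi v_k)\in\varphi H^2$ for all $v_r\in H^\infty$. The
determinant is $H^2$-continuous in each column when the others are bounded.
By density we can replace the columns, one at a time, by the coordinate
vectors. This gives $1\in\varphi H^2$.
\end{proof}

For $A\subset[N]$ let $g_A$ be a square matrix with the same pair as $G_A$,
and define
\begin{equation}\label{eq:b}
b_A=\pm\det g_A,\qquad b_A(0)>0,\qquad b_\emptyset=1 .
\end{equation}
By Lemma~\ref{lem:pair}, the inner factor of $b_A$ is the greatest common
inner divisor of the maximal minors of $G_A$, and $|b_A|^2=\det G_AG_A^*$ on
the circle.

From now on frames are {\em oriented}: the signs of the $X_i$ are fixed, so
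rows of $G$ may be multiplied only by units positive at $0$. We call $G$,
and its pair, {\em normalized} if $b_{\{i\}}=1$ for all $i$. This means that
each row has norm $1$ on the circle and has coprime entries. Dividing $G_i$
by $b_{\{i\}}$ normalizes $G$. If $G_i$ and $\varphi G_i$ are both
normalized, then $|\varphi|=1$ on the circle and
$\varphi^{\pm1}\in H^\infty$ by (H4), so $\varphi=1$. We have proved the
following.

\begin{Cor}\label{cor:pair}
Oriented frames of finite energy, up to isometry, correspond one-to-one to
normalized spectral pairs of size $N$.
\end{Cor}

\begin{Ex}
For $N=2$ we have $c_{12}(n)=q(n_2-n_1)$. The value $q(0)$ fixes the angle at
the origin, and the other values are, up to a fixed sign on each half-axis,
the sines of the signed turning angles of the two half-axes. By
Theorem~\ref{th:general}, $q:\ZZ\to(-1,1)$ is arbitrary and determines the
oriented frame up to isometry. The energy is finite iff $q\in\ell^2$.
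\end{Ex}

\begin{Def}
A {\em wave} is a square-summable sequence $q:\ZZ\to(-1,1)$. Let $\hat g$ be
a normalized spectral matrix of its two-dimensional frame. The {\em
reflection coefficient} of the wave is $r=(\hat g\hat g^*)_{12}$, and its
{\em Jost function} is $a=\pm\det\hat g$, $a(0)>0$. Its {\em number of
solitons} is the degree of the inner factor of $a$.
\end{Def}

On the circle $|a|^2+|r|^2=1$. A singular inner factor counts as infinitely
many solitons.

\section{The asymptotic lattices}
\label{sec:asymp}

Let $(\Gamma,\cM)$ be the pair of $G$ and let $\pi_C v=v_C$ be the
projection on the components in $C$. The {\em restriction} of the pair to
$C$ and, for $C=[N]\setminus A$, its {\em contraction} by $A$ are
\begin{align}
&\bigl(\Gamma_{CC},\ \overline{\pi_C\cM}\bigr), \label{eq:res}\\
&\bigl(\Gamma_{CC}-\Gamma_{CA}\Gamma_{AA}^{-1}\Gamma_{AC},\
\{v_C:\ v\in\cM,\ v_A=0\}\bigr). \label{eq:con}
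\end{align}
The restriction is the pair of $G_C$. Restrictions compose and preserve
normalization. A superscript will indicate the spectral matrix from which an
object is built, when this matrix is not $G$.

\begin{Lem}\label{lem:res}
If $n_C$ is fixed and $n_k\to-\infty$ for all $k\notin C$, then $\cG_C(n)$
increases to $\cG_C^{g}(n_C)$, where $g=g_C$. Consequently
\begin{equation}\label{eq:V}
V_C(n)\le b_C(0)^2,\qquad V_C(n)\to b_C(0)^2\quad\text{as}\quad
\min_{i\in C}n_i-\max_{k\notin C}n_k\to+\infty .
\end{equation}
\end{Lem}
\begin{proof}
Write $G_C=g\Theta$ as in Lemma~\ref{lem:pair} and put $W^g=W^g(n_C)$. By
\eqref{eq:W} the spaces $W(n)$ increase, and their union is
$\cU=\{v\in\cH:\Theta v\in W^g\}$.

For large $m$ the space $\Theta\cU$ contains $\la^m\Theta H^2$, which is
dense in $\la^mH^2\subset W^g$. Since $\Theta(0)$ is onto, $\Theta\cU$ also
meets every class of $W^g$ modulo $\la^mH^2$. So $\Theta\cU$ is dense in
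$W^g$. Moreover $\cU$ contains $\cH\cap\ker\Theta$. By Cramer's rule the
elements of this space span $\ker\Theta(\la)$ almost everywhere, so by (H3)
its closure is the whole kernel of $\Theta$ in $L^2$.

Hence $\overline\cU=\ker\Theta\oplus\Theta^*W^g$. The functionals
$f_{i,n_i}$, $i\in C$, are continuous on $L^2$ and equal
$f^g_{i,n_i}\circ\Theta$. Proposition~\ref{prop:tau} gives the first
statement. In particular $V_C(se_C)=V_C(se_C-se)\to(\det g(0))^2$, and
\eqref{eq:V} follows from Lemma~\ref{lem:mono}.
\end{proof}

\begin{Lem}\label{lem:con}
Let $C=[N]\setminus A$, let $K$ be an inner matrix with
$KH^2=H^2\cap\ker G_A$, and let $h=G_CK$. Then $h$ is a spectral matrix with
the pair \eqref{eq:con}. If $n_C$ is fixed and $n_k\to+\infty$ for all
$k\in A$, then $\cG_C(n)$ decreases to $\cG_C^h(n_C)$.
\end{Lem}
\begin{proof}
By Cramer's rule $K$ has $|C|$ columns and $KK^*$ is the orthogonal
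projection onto $\ker G_A(\la)$. This gives the first entry of
\eqref{eq:con}. If $K(0)y=0$ for a constant $y$, then $\la^{-1}Ky\in KH^2$,
which forces $y=0$. So $G(0)K(0)$ is injective and $h(0)$ is invertible.

Clearly $hH^2$ lies in the second entry of \eqref{eq:con}. Conversely, write
$G=BF$ as in Lemma~\ref{lem:pair} and let $v\in\cM$, $v_A=0$. The vector
$w=\adj(F)B^{-1}v\in H^2$ satisfies $Gw=(\det F)v$. Hence $w\in KH^2$ and
$(\det F)v_C\in hH^2$, so $v_C\in\overline{hH^2}$ by (H4).

Finally, by \eqref{eq:W} the spaces $W(n)$ decrease to $KW^h(n_C)$, and
Proposition~\ref{prop:tau} applies.
\end{proof}

The two limits can be taken together, at arbitrary relative rates.

\begin{Th}\label{th:limit}
Let $A,C\subset[N]$ be disjoint. Let $h$ be a spectral matrix whose pair is
obtained from $(\Gamma,\cM)$ by restricting to $A\cup C$ and then
contracting by $A$. Keep $n_C$ fixed, and let $n_k\to+\infty$ for $k\in A$
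and $n_k\to-\infty$ for $k\notin A\cup C$. Then
\begin{equation}\label{eq:limit}
\cG_C(n)\to\cG_C^h(n_C),\qquad\text{and}\qquad
\det h=\pm\,b_{A\cup C}/b_A .
\end{equation}
\end{Th}
\begin{proof}
By \eqref{eq:V},
\[
\det\cG_C(n)=\frac{V_{A\cup C}(n-e_A)}{V_A(n-e_A)}\to
\frac{b_{A\cup C}(0)^2}{b_A(0)^2}.
\]
By Lemmas~\ref{lem:res} and~\ref{lem:con}, $\cG_C^h(n_C)$ is an iterated
limit of $\cG_C(n)$, so it has this determinant. The monotonicity in the
same Lemmas shows that $\cG_C(n)$ is bounded and that each of its limit
points is at most $\cG^h_C(n_C)$. Two ordered positive matrices with the
same non-zero determinant are equal, which proves the convergence.

For the second formula we may replace $G$ by $g_{A\cup C}$ and assume
$A\cup C=[N]$. Write $G_A=g_A\Theta$, $h=G_CK$ and
$u=\det g_A\det h/\det G$. By \eqref{eq:con}, $|u|=1$ on the circle, and we
have just seen that $|u(0)|=1$. For every constant $N\times|A|$ matrix $Z$
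the product $G\,(Z,K)$ is block triangular, whence
$u\det(\Theta Z)=\pm\det(Z,K)\in H^\infty$. By Lemma~\ref{lem:pair}c) and
(H4), $u\in H^\infty$. The maximum principle gives $u=\pm1$.
\end{proof}

Thus the frame converges at infinity, in every direction, to Egorov frames
of lower dimension. For $C=\{i\}$ we get $|X_i|\to d_{i|A}(0)$, where
\begin{equation}\label{eq:d}
d_{i|A}=b_{A+i}/b_A\in H^\infty .
\end{equation}
For $C=\{i,j\}$ we get a wave.

\begin{Th}\label{th:waves}
For every Egorov frame of finite energy the following statements hold.\\
1) Let $i\ne j$ and $A\subset[N]\setminus\{i,j\}$. Put $n_i=n_j=0$, and let
$n_k\to+\infty$ for $k\in A$ and $n_k\to-\infty$ for the remaining $k$. Then
the sequence $s\mapsto c_{ij}(n+se_j)$ converges in $\ell^2(\ZZ)$ to a wave
$q_{ij|A}$. With $h$ as in Theorem~\ref{th:limit}, its normalized matrix and
its Jost function are
\begin{equation}\label{eq:wave}
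\hat g=\diag(d_{i|A},d_{j|A})^{-1}h,\qquad
a_{ij|A}=\frac{b_A\,b_{A+i+j}}{b_{A+i}\,b_{A+j}},
\end{equation}
and its energy is $-\sum_s\log(1-q_{ij|A}(s)^2)=-2\log a_{ij|A}(0)$.\\
2) $c_{ij}(n)\to0$ as $|n_i-n_j|\to\infty$, uniformly in the other
variables.\\
3) If $n_{\sigma(1)}\ge\dots\ge n_{\sigma(N)}$ and
$A_k=\{\sigma(1),\dots,\sigma(k)\}$, then
\begin{equation}\label{eq:szego}
\log\tau(n)=2\sum_{k=1}^N n_{\sigma(k)}
\log\frac{b_{A_k}(0)}{b_{A_{k-1}}(0)}+o(|n|).
\end{equation}
\end{Th}
\begin{proof}
1) Theorem~\ref{th:limit} gives pointwise convergence to the wave of $h$.
Compare the scalar functions $b^h_{\{i\}}$ and $d_{i|A}$. The pair of the
first is obtained by contracting by $A$ and then dropping the index $j$, and
the pair of the second by the same operations in the opposite order. They
have the same modulus on the circle, and the invariant subspace of the first
lies in that of the second. So $b^h_{\{i\}}/d_{i|A}$ is inner. Its value at
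$0$ is $1$, since both values are the limit of $|X_i|$ given by
Theorem~\ref{th:limit} for $C=\{i\}$. Hence $b^h_{\{i\}}=d_{i|A}$, and
\eqref{eq:wave} follows.

By \eqref{eq:eps}, the sum $\sum_s\varepsilon_{ij}(n+se_j)$ is the
difference of the values of $\log\rho_i$ at $s=-\infty$ and $s=+\infty$. By
Theorem~\ref{th:limit} it tends to
\[
2\log d_{i|A}(0)-2\log d_{i|A+j}(0)=-2\log a_{ij|A}(0).
\]
The same telescoping in the frame of $h$ shows that this number is the
energy of the limit wave. Non-negative sequences that converge pointwise,
with convergence of their sums to the sum of the limit, converge in
$\ell^1$. Since $c_{ij}^2\le\varepsilon_{ij}$, the $c_{ij}$ converge in
$\ell^2$.

2) If $n_i-n_j\ge Ns$, there is a set $D$, with $i\in D$ and $j\notin D$,
such that $\min_Dn_k-\max_{[N]\setminus D}n_k\ge s$. Then
\[
1-c_{ij}^2=\frac{\rho_j(n+e_i)}{\rho_j(n)}\ge\frac{\rho_j(n+e_D)}{\rho_j(n)}
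=\frac{V_D(n+e_j)}{V_D(n)}\ge\frac{V_D((s-1)e_D)}{b_D(0)^2},
\]
and the last expression tends to $1$ as $s\to\infty$.

3) Start from $n_{\sigma(N)}e$, where $\tau=b_{[N]}(0)^{2n_{\sigma(N)}}$. For
$k=N-1,\dots,1$ make $n_{\sigma(k)}-n_{\sigma(k+1)}$ steps $e_{A_k}$. The
step number $s=0,1,\dots$ of this kind multiplies $\tau$ by a factor between
$V_{A_k}(se_{A_k})$ and $b_{A_k}(0)^2$. These bounds approach each other as
$s\to\infty$, so the total error in $\log\tau$ is $o(|n|)$.
\end{proof}

\section{The inverse problem}
\label{sec:inverse}

Consider the points $n_k=tk^2+zk$, regarding $t$ as time and $z$ as
position. Where $n_i=n_j$ we have $n_k-n_i=t(k-i)(k-j)$. For $t\to-\infty$
this tends to $+\infty$ exactly when $k$ lies between $i$ and $j$, and for
$t\to+\infty$ exactly when $k$ lies outside. This motivates the following
terms.

\begin{Def}
For $i<j$, the {\em incoming wave} is $q_{ij|A}$ with
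$A=\{i+1,\dots,j-1\}$, and the {\em outgoing wave} is $q_{ij|A}$ with
$A=[N]\setminus\{i,\dots,j\}$.
\end{Def}

\begin{Th}\label{th:inverse}
Any waves $q_{ij}$, $1\le i<j\le N$, are the incoming waves of an Egorov
frame of finite energy. Let $\nu_{ij}$ be the number of solitons of
$q_{ij}$, and
\begin{equation}\label{eq:nu}
p=\sum_{j-i\ge2}(j-i-1)\,\nu_{ij}.
\end{equation}
The frame is unique up to isometry iff $p=0$. If $p$ is finite, all such
frames are obtained, each exactly once up to isometry, from $p$ free real
parameters. If $p=\infty$, they form families with arbitrarily many
parameters.
\end{Th}

We shall build the spectral pair one interval of indices at a time. The
following device is needed. Let $\cM\subset H^2$ be invariant, let $A$ be a
set of $k$ indices, and suppose that $\overline{\pi_A\cM}=B_AH^2$ with $B_A$
square and inner. For a bounded matrix $U$ with $k$ columns, all in $\cM$,
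and for any $v$ with $v_A\in B_AH^2$, put
\begin{equation}\label{eq:R}
\delta_U=\det(B_A^{-1}U_A),\qquad
R_Uv=\delta_Uv-U\adj(B_A^{-1}U_A)\,B_A^{-1}v_A .
\end{equation}
Then $(R_Uv)_A=0$, $\delta_Uv-R_Uv\in\cM$, and $R_UU=0$. The argument for
the second assertion of part a) below is adapted from the arithmetic of
inner functions in \cite{Ber}.

\begin{Lem}\label{lem:delta}
a) The functions $\delta_U$ are coprime. Given an inner function $\beta$
with $\beta(0)\ne0$, one of them is coprime with $\beta$.\\
b) If an invariant subspace $\cN\supset\cM$ of $H^2$ satisfies
$\overline{\pi_A\cN}=\overline{\pi_A\cM}$ and
$\cN\cap\{v_A=0\}\subset\cM$, then $\cN=\cM$.
\end{Lem}
\begin{proof}
a) Write $\cM=\Phi H^2$, where $\Phi$ is inner and has $m$ columns. The
matrix $\Pi=B_A^{-1}\Phi_A$ has dense range, so its maximal minors $\Pi_I$
are coprime by Lemma~\ref{lem:pair}c). Each of them is some $\delta_U$.

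Choose a real $m\times k$ matrix $Z$ whose maximal minors $Z_I$ are all
non-zero, and take $U=\Phi\diag(t^{2},t^4,\dots,t^{2^m})Z$ with $t\in\RR$.
Then
\[
\delta_U=\sum_IZ_I\,\Pi_I\,t^{\sum_{r\in I}2^r}
\]
is a polynomial in $t$, of some degree $d$, with coprime coefficients. Let
$\varphi_t$ be the greatest common inner divisor of $\beta$ and $\delta_U$.
By Lagrange interpolation any $d+1$ of the $\varphi_t$ are coprime, so every
finite product of them, with distinct $t$, divides $\beta^d$. Thus
$\prod_t|\varphi_t(0)|\ge|\beta(0)|^d>0$, and $\varphi_t$ is constant for
all but countably many $t$.

b) For $v\in\cN$ we have $R_Uv\in\cN\cap\{v_A=0\}\subset\cM$, hence
$\delta_Uv\in\cM$. Apply a) and (H4).
\end{proof}

\begin{Prop}\label{prop:glue}
Let $J=A+i+j$ with $|A|=k\ge1$. Suppose given normalized pairs
$(\Gamma',\cM')$ on $A+i$ and $(\Gamma'',\cM'')$ on $A+j$ with the same
restriction to $A$, and a wave $q$ with $\nu$ solitons. Then there is a
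normalized pair on $J$ with these two restrictions and with $q_{ij|A}=q$. If
$\nu$ is finite, all such pairs are parametrized by a real vector space of
dimension $k\nu$. If $\nu=\infty$, a space of infinite dimension
parametrizes some of them.
\end{Prop}
\begin{proof}
The given pairs determine $d_i=d_{i|A}$ and $d_j=d_{j|A}$. Let $\hat g$ be a
normalized matrix of $q$, $r$ its reflection coefficient, and $\beta$ the
inner factor of its Jost function. By \eqref{eq:wave}, the condition
$q_{ij|A}=q$ says that the contraction by $A$ is the pair of
$h=\diag(d_i,d_j)\hat g$. The conditions on $\Gamma$ and on $\cM$ are
independent of each other.

{\em The matrix $\Gamma$.} Only $\Gamma_{ij}$ is unknown, and \eqref{eq:con}
forces
\begin{equation}\label{eq:Gamma}
\Gamma_{ij}=\Gamma_{iA}\Gamma_{AA}^{-1}\Gamma_{Aj}+d_i\,r\,\bar d_j .
\end{equation}
This is the usual one-step completion of a positive matrix \cite{DG}. The
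resulting $\Gamma$ has Schur complement $hh^*$. It is therefore positive,
with $\det\Gamma=|\det h|^2\det\Gamma_{AA}$, and it is bounded because its
diagonal entries are $1$.

{\em The conditions on $\cM$.} Let $B_AH^2$ be the common closure of
$\pi_A\cM'$ and $\pi_A\cM''$. Put
\[
\cM^+=\{v\in H^2:\ v_{A+i}\in\cM',\ v_{A+j}\in\cM''\},\qquad
\cK^+=\cM^+\cap\{v_A=0\}.
\]
We identify vectors having $v_A=0$ with their components $(v_i,v_j)$. Then
$\cK^+=\overline{\diag(d_i,d_j)H^2}$. Let $\cK=\overline{hH^2}$. We have
\begin{equation}\label{eq:K}
\beta\cK^+\subset\cK\subset\cK^+,\qquad\dim\cK^+/\cK=\nu .
\end{equation}
The first inclusion follows from $\hat g\adj\hat g=(\det\hat g)I$ and (H4).
The dimension follows from (H1), by comparing the inner factors of the
determinants.

The space $\pi_A\cM^+=\pi_A\cM'\cap\pi_A\cM''$ contains
$\delta'\delta''B_AH^2$ for all the functions $\delta'$, $\delta''$
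associated by \eqref{eq:R} with $\cM'$, $\cM''$. By Lemma~\ref{lem:delta}a)
and (H4), its closure is $B_AH^2$.

We claim that an invariant subspace $\cM$ solves the problem iff
\begin{equation}\label{eq:star}
\cM\subset\cM^+,\qquad\cM\cap\{v_A=0\}=\cK,\qquad
\overline{\pi_A\cM}=B_AH^2 .
\end{equation}
These conditions are clearly necessary. Suppose they hold. Then the values
of $\cM$ at $0$ fill $\RR^J$. Since $\hat g$ is normalized,
$\overline{\pi_i\cK}=\overline{d_iH^2}=\cM'\cap\{v_A=0\}$. So
Lemma~\ref{lem:delta}b) gives $\overline{\pi_{A+i}\cM}=\cM'$, and in the
same way $\overline{\pi_{A+j}\cM}=\cM''$.

{\em Existence.} By Lemma~\ref{lem:delta}a), choose $U$ with columns in
$\cM^+$ such that $\delta=\delta_U$ is coprime with $\beta$. For a bounded
matrix $Y$ with $k$ columns in $\cK^+$ we have $\delta_{U+Y}=\delta$. Define
the invariant subspace
\begin{equation}\label{eq:MY}
\cM_Y=\{v\in\cM^+:\ R_{U+Y}\,v\in\cK\}.
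\end{equation}
It contains $\cK$. If $v\in\cM_Y$ and $v_A=0$, then both
$\delta v=R_{U+Y}v$ and $\beta v$ belong to $\cK$, so $v\in\cK$ by (H4).
Next, $\cM_Y$ contains the columns of $U+Y$ and, by \eqref{eq:K}, the space
$\beta\cM^+$. Hence $\overline{\pi_A\cM_Y}$ contains $\delta B_AH^2$ and
$\beta B_AH^2$, and equals $B_AH^2$ by (H4). Thus $\cM_Y$ satisfies
\eqref{eq:star}.

{\em The parameters.} If the columns of $Y-Y'$ lie in $\cK$, then
$\cM_Y=\cM_{Y'}$ by \eqref{eq:R}. Conversely, if $\cM_Y=\cM_{Y'}$, this
space contains the columns of $U+Y$ and of $U+Y'$, so those of $Y-Y'$ lie in
$\cK$. Bounded vectors are dense in $\cK^+$. They therefore represent all of
$\cK^+/\cK$ if $\nu$ is finite, and an infinite-dimensional subspace of it
otherwise.

It remains to show that for finite $\nu$ every solution $\cM$ has the form
\eqref{eq:MY}. The space $\cM+\cK^+$ is closed, since $\cM$ has finite
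codimension in it, and it equals $\cM^+$ by Lemma~\ref{lem:delta}b). So
there is a bounded $Y$ for which the columns of $U+Y$ lie in $\cM$. For
$v\in\cM$ we get $R_{U+Y}v\in\cM\cap\{v_A=0\}=\cK$, that is,
$\cM\subset\cM_Y$. Lemma~\ref{lem:delta}b) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:inverse}]
By Corollary~\ref{cor:pair} we have to find normalized pairs on $[N]$. The
incoming wave with indices $i<j$ depends only on the restriction to the
interval $\{i,\dots,j\}$. We construct these restrictions in order of
increasing length. On $\{i\}$ the pair is $(1,H^2)$, and on $\{i,i+1\}$ it
must be the pair of $q_{i,i+1}$. For $j-i\ge2$, the pairs already
constructed on $\{i,\dots,j-1\}$ and $\{i+1,\dots,j\}$ have the same
restriction to $A=\{i+1,\dots,j-1\}$. Proposition~\ref{prop:glue} extends
them to $\{i,\dots,j\}$ with $(j-i-1)\nu_{ij}$ free parameters, whatever the
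earlier choices were. The final pair determines all its restrictions, so
different choices give different frames. If $p$ is finite, every solution
arises in this way from its own restrictions.
\end{proof}

\begin{Cor}
The reflection coefficients of the asymptotic waves satisfy
\begin{equation}\label{eq:r}
r_{ij|A+k}=\frac{r_{ij|A}-r_{ik|A}\,r_{kj|A}}
{a_{ik|A}\,\overline{a_{jk|A}}},\qquad r_{ji|A}=\overline{r_{ij|A}} .
\end{equation}
If the incoming waves have no solitons, then $\cM=H^2$, the spectral matrix
is the outer factor of the matrix $\Gamma$ built by \eqref{eq:Gamma}, and no
asymptotic wave has solitons.
\end{Cor}
\begin{proof}
By \eqref{eq:wave}, $d_{i|A}\,r_{ij|A}\,\overline{d_{j|A}}$ is the $(ij)$
entry of the Schur complement of $\Gamma_{AA}$, and
$d_{i|A+k}=d_{i|A}\,a_{ik|A}$. One more Schur complement gives \eqref{eq:r}.
Without solitons, at each step of the construction $\cM=\cM^+=H^2$. Then all
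the $b_A$, and so all the $a_{ij|A}$, are outer.
\end{proof}

\begin{Rem}
By \eqref{eq:lax}, the angles of the lattice itself obey
\[
T_kc_{ij}=\frac{c_{ij}-c_{ik}c_{kj}}{\sqrt{1-c_{ik}^2}\sqrt{1-c_{jk}^2}},
\]
the equation of the symmetric lattice. So the waves interact by the
Hermitian version \eqref{eq:r} of the same equation, at each point of the
circle. For $N=3$ this is the lattice counterpart of the rule for separated
wave packets in \cite{ZM,Kaup}.
\end{Rem}

\begin{Ex}
Let $N=3$ and $0<\mu<1$, and let $\alpha$ be a unit row with
$\alpha_1\alpha_3\ne0$. Take the inner matrix
\[
G=I-\Bigl(1-\frac{\mu-\la}{1-\mu\la}\Bigr)\alpha^T\alpha .
\]
It maps $W(n)$ isometrically onto $\{v\in\la^nH^2:\ \alpha\,v(\mu)=0\}$, and
Proposition~\ref{prop:tau} gives
\[
\tau(n)=\sum_{k=1}^3\alpha_k^2\mu^{2n_k},\qquad
X_i\cdot X_j=\delta_{ij}-(1-\mu^2)\,
\frac{\alpha_i\alpha_j\,\mu^{n_i+n_j}}{\tau(n)} .
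\]
The incoming waves $q_{12|\emptyset}$ and $q_{23|\emptyset}$ vanish. The
incoming wave $q_{13|\{2\}}$ is a single soliton, which depends only on
$\mu$ and $\alpha_3/\alpha_1$. Thus $p=1$, and $\alpha_2/\alpha_1$ is a free
parameter. For $\alpha_2=0$ the soliton travels unchanged. For
$\alpha_2\ne0$ it splits into the two outgoing solitons $q_{12|\{3\}}$ and
$q_{23|\{1\}}$, as in the decay of the pump wave found in \cite{ZM}.
\end{Ex}

\end{document}
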